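# Targeted Advertising in Elections: A Simpler Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Why can a challenger win with private ads when he cannot win with public ones? In a spatial model with verifiable messages, Titova (2025) shows that targeted advertising gives him a chance of winning unless every decisive coalition includes a status quo voter. I give a short, self-contained proof of this theorem and of the companion characterization of his highest odds of winning. The proof has two ingredients. First, the challenger can collect every obtainable vote at once, so equilibrium can be checked one voter at a time. Second, moving his victories toward the status quo relaxes every voter's obedience constraint, so no campaign does better than an interval.

**Keywords:** persuasion, verifiable information, targeted advertising, elections

**JEL classification:** D72, D82, D83

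## 1. Introduction

A candidate who speaks on television addresses the whole electorate. Direct mail and online ads let him choose what each group hears. Titova (2025) shows that this difference can decide an election even if voters are Bayesian and every ad is true. In her model, left and right voters essentially never support a challenger on the basis of the same information, yet he can win both groups by telling them different things.

This paper gives a simpler proof of that result. The main theorem (Theorem 2) determines which elections can be won with targeted advertising and provides implementable intervals of winning policy outcomes. I also prove the public advertising benchmark (Theorem 1) and the formulas for the challenger's highest odds (Propositions 1 and 2). All four results are Titova's, and they keep her numbering.

An example shows the argument. Suppose the challenger's policy outcome $x$ is uniform on $[-1,1]$, the status quo is $0$, and he needs two quadratic voters with bliss points $\pm0.3$. The left voter is just convinced by the ad "$x\in[-0.6,0.3]$," and the right voter by the ad "$x\in[-0.3,0.6]$." The challenger shows each voter her ad when it is true and reveals $x$ to her otherwise. If voters read all other messages skeptically, no deviation gains him a single vote. He wins on $[-0.3,0.3]$, with probability 30%.

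To see that he cannot do better, take any campaign and slide the probability mass on which he wins toward $0$, separately on each side. The result is an interval with the same probability. Sliding does not increase either voter's losses, so the interval cannot extend beyond $0.3$, where the left voter's tolerance runs out, or below $-0.3$, where the right voter's does. In general, this step replaces the six subcases, two endpoint lemmas, and purification argument in the original proof of Proposition 2.

My proofs draw on the literature on verifiable disclosure, where skeptical beliefs go back to Grossman (1981), Milgrom (1981), and Milgrom and Roberts (1986). Titova (2021) describes equilibria with several receivers through each receiver's set of approved states. Titova and Zhang (2025, Theorem 1) use skeptical beliefs to implement deterministic, obedient, and incentive-compatible outcomes with one receiver. Lemma 1 is a variant of these constructions and of the one in Titova (2025). In this variant an ad need not contain its recipient's approval set, so one ad can serve all coalition members on the same side.

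The upper bound uses tools from information design. Obedience constraints are standard (Kamenica and Gentzkow, 2011; Bergemann and Morris, 2016). The cutoff solution for one voter, Lemma 2, is also known (Alonso and Câmara, 2016; Titova, 2025). The inequality behind sliding is that of Neyman and Pearson (1933), also called the bathtub principle (Lieb and Loss, 2001, Theorem 1.14). Titova applies inequalities of this kind within her subcases. The simplification comes from applying it once, to an arbitrary campaign, before any cases are distinguished. I prove everything that I use.

## 2. Model

The model is that of Titova (2025). Let $X:=[-1,1]$, and let $V\subset X$ be a finite set of voters, identified with their bliss points. Voter $v$ is a *left*, *status quo*, or *right* voter according as $v<0$, $v=0$, or $v>0$. Write $N:=V\setminus\{0\}$. All subsets of $X$ are Borel, and $\lfloor W\rfloor$ and $\lceil W\rceil$ denote the infimum and supremum of $W$. The timing is as follows.

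1. The challenger privately observes his policy outcome $x\in X$. Its prior $\mu_0$ is atomless and has full support.
2. He sends each voter $v$ a message $m_v\subseteq X$ with $x\in m_v$. Under **targeted advertising**, $v$ sees only $m_v$. Under **public advertising**, all messages must coincide.
3. Each voter approves or rejects.
4. The challenger wins, and receives $1$ rather than $0$, exactly when the approving voters form a *decisive coalition*.

The family $\mathcal D$ of decisive coalitions is nonempty, monotonic (closed under supersets), and proper (it never contains both a set and its complement). Hence any two decisive coalitions intersect.

Voters are expressive: voter $v$'s net payoff from approval is $\alpha_v(x)$, however the others vote. The function $\alpha_v$ is continuous, and $\alpha_v(0)=0$.

**Assumption 1.** *Each $\alpha_v$ is strictly increasing on $[-1,v]$ and strictly decreasing on $[v,1]$.*

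**Assumption 2.** *Let $\mu$ be a belief other than the point mass $\delta_0$, and suppose that $\mathbb E_\mu[\alpha_v]\ge0$. Then*

- *(SC1) $\mathbb E_\mu[\alpha_w]<0$ whenever $vw<0$;*
- *(SC2) $\mathbb E_\mu[\alpha_w]\ge0$ whenever $w<v<0$ or $0<v<w$.*

By Assumption 1, the *approval set* $A_v:=\{x:\alpha_v(x)\ge0\}$ equals $[\lfloor A_v\rfloor,0]$ for a left voter and $[0,\lceil A_v\rceil]$ for a right voter. Since $\alpha_v$ is positive between $v$ and $0$,

$$B_v:=\int_{A_v}\alpha_v\,d\mu_0>0\qquad\text{for all }v\in N.$$

In an *equilibrium*, the challenger's messages are optimal at every $x$. Beliefs follow Bayes' rule on the path and always give probability one to the message received. A voter in $N$ approves exactly when her expected net payoff is nonnegative. As in the original model, status quo voters always reject.

The challenger's *odds of winning* are his ex-ante probability of winning. A set $W$ is *implementable* if, in some equilibrium, he wins exactly when $x\in W$. A set $M$ is *obedient* for $v$ if $\int_M\alpha_v\,d\mu_0\ge0$.

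## 3. Analysis

A coalition is *left* (*right*) if all its members are left (right) voters. It is *mixed* if it has voters of both kinds and no status quo voter. The last condition is implicit in Titova (2025), where the following categories are mutually exclusive.

**Definition 1.** An election is

- *left- (right-) leaning* if some left (right) coalition is decisive;
- *status quo-leaning* if every decisive coalition contains the status quo voter;
- *polarized* if some mixed coalition is decisive but no left or right coalition is.

The *pivots* $\lambda(D)$ and $\rho(D)$ of a coalition $D$ are its left and right members closest to $0$. The *representative voter* $v^*$ of a left-leaning election is the smallest $\lambda(D)$ among left decisive coalitions $D$. The right-leaning case is symmetric.

Every equilibrium that I construct comes from the following lemma.

**Lemma 1.** *For each $v\in N$, let $M_v$ be obedient for $v$, with $\mu_0(M_v)>0$. Then the targeted advertising game has an equilibrium in which each $v\in N$ approves exactly when $x\in M_v\cup A_v$.*

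**Proof.** The challenger sends $v$ the message $M_v$ if $x\in M_v$, and $\{x\}$ otherwise. A status quo voter always receives $\{x\}$. After $M_v$, voter $v$ believes $\mu_0(\cdot\mid M_v)$. After any other message $m$, she is certain of one point of $m$, chosen outside $A_v$ if possible. These beliefs follow Bayes' rule, since $\{x\}$ is sent only at $x$.

Thus $v\in N$ approves after $m$ if and only if $m=M_v$ or $m\subseteq A_v$. Such a message is available only when $x\in M_v\cup A_v$, and then the challenger sends one. At every $x$ he therefore collects every obtainable vote, which is optimal because $\mathcal D$ is monotonic. ∎

If $A_v\subseteq M_v$, the challenger may send $X\setminus M_v$ in place of the singletons. Every belief on that set, including the Bayesian one, leads $v$ to reject, so the proof is unchanged. This is Titova's *direct strategy*.

### Public Advertising

The first result is the benchmark. It is not needed for the proof of Theorem 2.

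**Theorem 1.** *In the public advertising game:*

1. *The odds of winning are zero in every equilibrium if and only if no left or right coalition is decisive.*
2. *In a left- or right-leaning election, every set $M\supseteq A_{v^*}$ that is obedient for $v^*$ is implementable.*

**Proof.** By (SC1), the voters who approve under a common belief $\mu\ne\delta_0$ all lie on one side of $0$. So if no left or right coalition is decisive, the challenger wins only when the common posterior $\mu$ is $\delta_0$. By Bayes' rule, this has probability at most $\mathbb E[\mu(\{0\})]=\mu_0(\{0\})=0$.

Otherwise, suppose by symmetry that the election is left-leaning. I claim that under any common belief, the challenger wins if and only if $v^*$ approves. Under $\delta_0$ both happen, so take any other belief. If $v^*$ approves, then by (SC2) so does a left decisive coalition with pivot $v^*$. Conversely, suppose the approving voters form a decisive coalition $D$. It lies on one side of $0$ and meets a left decisive coalition, so it is left. Then $v^*\le\lambda(D)$, and $v^*$ approves by (SC2).

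The challenger thus faces the single voter $v^*$. Apply Lemma 1 to her alone with $M_{v^*}=M$, broadcast her message, and give all voters her beliefs. This implements $M$. The choice $M=A_{v^*}$ gives positive odds. ∎

Applied to point masses, the claim also gives $A_{v^*}=\bigcup_{D\in\mathcal D}\bigcap_{v\in D}A_v$, the property by which Titova introduces the representative voter.

### Targeted Advertising

I now turn to the main theorem.

**Theorem 2.** *In the targeted advertising game:*

1. *The odds of winning are zero in every equilibrium if and only if the election is status quo-leaning.*
2. *Let the election be polarized, let $D$ be a mixed decisive coalition, and let $a<0<b$. If $[a,b]\cup A_v$ is obedient for each pivot $v\in\{\lambda(D),\rho(D)\}$, then $[a,b]$ is implementable.*

**Proof.** *Part 1.* In a status quo-leaning election the challenger always loses, because the status quo voter rejects. In any other election, $N$ is decisive. Let $M_v:=A_v\cup[-\varepsilon,\varepsilon]$. As $\varepsilon\downarrow0$, we have $\int_{M_v}\alpha_v\,d\mu_0\to B_v>0$. Since $N$ is finite, some $\varepsilon>0$ makes every $M_v$ obedient. In the equilibrium of Lemma 1, all of $N$ approves on $[-\varepsilon,\varepsilon]$, which has positive probability.

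*Part 2.* Let $M_v:=[a,b]\cup A_{\lambda(D)}$ for the left members of $D$, and $M_v:=[a,b]\cup A_{\rho(D)}$ for its right members. These sets are obedient for the pivots, and hence for the other members by (SC2) applied to $\mu_0(\cdot\mid M_v)$. For $v\in N\setminus D$, let $M_v:=A_v$.

Take the equilibrium of Lemma 1. If $x\in[a,b]$, all of $D$ approves. If $x>b$, no left voter approves, and if $x<a$, no right voter does. In both cases the challenger loses, because no left or right coalition is decisive. ∎

The choice of $\varepsilon$ in part 1 also shows that an interval as in part 2 always exists.

## 4. Baseline Election

A *baseline election* has $V=\{L,0,R\}$ with $L<0<R$. To find the challenger's highest odds in such an election, I treat obedience as a budget constraint.

Let $c_v(x):=\max\{-\alpha_v(x),0\}$. The *cost* of a set $W$ to voter $v\in N$ is $\int_Wc_v\,d\mu_0$, and $W$ is *affordable* for $v$ if its cost is at most $B_v$. Subsets of affordable sets are affordable. A set containing $A_v$ is affordable if and only if it is obedient.

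For an interval $[l,r]$ with $A_v\subseteq[l,r]\subseteq X$, let $I_v(l,r):=[l,r]$ if this interval is affordable. Otherwise, let

$$I_v(l,r):=\{x\in[l,r]:c_v(x)\le k\},$$

where $k>0$ makes the cost equal to $B_v$. This is the interval that Titova denotes by the same symbol. The appendix gives the standard proof that it solves the one-voter problem.

**Lemma 2.** *The set $I_v(l,r)$ is a well-defined closed interval containing $A_v$. It has the largest prior probability among the subsets of $[l,r]$ that are affordable for $v$.*

By a *campaign* I mean any rule, possibly random, that sends public or private signals as a function of $x$, and to which voters respond as Bayesians. This covers every equilibrium and every experiment to which the challenger might commit. The next lemma is the key step.

**Lemma 3.** *For every campaign there is an interval $[a,b]\ni0$ such that $\mu_0([a,b])$ equals the odds of winning and $[a,b]$ is affordable for each $v\in N$ who belongs to all decisive coalitions.*

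**Proof.** Let $p(x)$ be the probability of winning at $x$. Since $\mu_0$ is atomless, we can choose $a\le0\le b$ with

$$\mu_0([a,0])=\int_{-1}^0p\,d\mu_0,\qquad \mu_0([0,b])=\int_0^1p\,d\mu_0.$$

Then $\mu_0([a,b])$ equals the odds of winning.

Fix $v$ as in the statement. By Assumption 1, $c_v$ vanishes on the interval $A_v\ni0$ and increases away from it. In particular, $c_v$ is nondecreasing on $[0,1]$, so

$$\big(c_v-c_v(b)\big)\big(p-\mathbf 1_{[0,b]}\big)\ge0\quad\text{on }[0,1].$$

When we integrate, the term in $c_v(b)$ vanishes by the choice of $b$, leaving $\int_0^bc_v\,d\mu_0\le\int_0^1c_vp\,d\mu_0$. The mirror-image argument gives $\int_a^0c_v\,d\mu_0\le\int_{-1}^0c_vp\,d\mu_0$.

Let $q(x)$ be the probability that $v$ approves at $x$. Her vote is needed to win, so $p\le q\le1$. She approves only when her expected net payoff is nonnegative, so $\int\alpha_vq\,d\mu_0\ge0$ by iterated expectations. Since $\alpha_v=\alpha_v\mathbf 1_{A_v}-c_v$, we conclude that

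$$\int_a^bc_v\,d\mu_0\le\int c_vp\,d\mu_0\le\int c_vq\,d\mu_0\le\int_{A_v}\alpha_vq\,d\mu_0\le B_v.\qquad∎$$

### Winning Elections with Public Advertising

**Proposition 1.** *In a left-leaning baseline election, the highest equilibrium odds of winning are $\mu_0(I_L(-1,1))$, under both public and targeted advertising.*

**Proof.** Since $\{L\}$ is decisive, $L$ belongs to every decisive coalition, and Lemmas 2 and 3 give the upper bound. By Theorem 1 and Lemma 1, the challenger attains it in either game by revealing whether $x\in I_L(-1,1)$. ∎

### Swinging Elections with Targeted Advertising

In a polarized baseline election, the challenger wins exactly when both $L$ and $R$ approve. Define

$$b_L:=\max\{b\in[0,1]:[0,b]\text{ is affordable for }L\},$$

$$a_R:=\min\{a\in[-1,0]:[a,0]\text{ is affordable for }R\}.$$

These costs start at zero and grow continuously and strictly as the intervals expand. Hence $a_R<0<b_L$, and

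$$I_L:=[\lfloor A_L\rfloor,b_L]=I_L(\lfloor A_L\rfloor,1),\qquad I_R:=[a_R,\lceil A_R\rceil]=I_R(-1,\lceil A_R\rceil).$$

So $a_R$ and $b_L$ agree with Titova's endpoints of the same names.

**Proposition 2.** *In a polarized baseline election, exactly one of the following cases holds.*

| Case | Condition | $M_L^*$ | $M_R^*$ | $M_L^*\cap M_R^*$ |
|---|---|---|---|---|
| 1 | $\lfloor A_L\rfloor\le a_R$ and $b_L\le\lceil A_R\rceil$ | $I_L$ | $I_R$ | $[a_R,b_L]$ |
| 2 | $a_R<\lfloor A_L\rfloor$ and $b_L\le\lceil A_R\rceil$ | $I_L(a_R,1)$ | $I_R$ | $M_L^*$ |
| 3 | $\lfloor A_L\rfloor\le a_R$ and $\lceil A_R\rceil<b_L$ | $I_L$ | $I_R(-1,b_L)$ | $M_R^*$ |

*The highest odds of winning across equilibria of the targeted advertising game are $\mu_0(M_L^*\cap M_R^*)>0$. They are attained by the direct strategy that tells each $v\in\{L,R\}$ whether $x\in M_v^*$. Commitment does not raise them.*

**Proof.** *The cases.* They are disjoint. If none held, then $a_R<\lfloor A_L\rfloor$ and $\lceil A_R\rceil<b_L$. The set $A_L\cup A_R$ would then be affordable, hence obedient, for both voters, contradicting (SC1). Case 3 mirrors case 2, so I treat cases 1 and 2.

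*Attainment.* Each $M_v^*$ contains $A_v$ and is affordable for $v$, so it is obedient. By Lemma 1 and the remark after it, the direct strategy implements $M_L^*\cap M_R^*$. In case 1 this set is $[a_R,b_L]$. In case 2, $M_L^*$ is a subinterval of $[a_R,1]$ that contains $0$ and is affordable for $L$. Hence $A_L\subseteq M_L^*\subseteq[a_R,b_L]\subseteq M_R^*$. In both cases the odds are positive.

*Upper bound.* Take any campaign. By Lemma 3, its odds equal $\mu_0([a,b])$ for some $[a,b]\ni0$ that is affordable for both voters. By the definition of $a_R$ and $b_L$, we have $[a,b]\subseteq[a_R,b_L]$, which settles case 1. In particular, $[a,b]$ is a subset of $[a_R,1]$ that is affordable for $L$. Lemma 2 then gives $\mu_0([a,b])\le\mu_0(I_L(a_R,1))$, which settles case 2. ∎

## 5. Discussion and Conclusion

This paper derived Titova's characterization of targeted advertising from one equilibrium construction, and her optimal campaign from one rearrangement. I close by recording which parts of the original argument are no longer needed.

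### Single Crossing

The original proof of Theorem 2 treats leaning and polarized elections separately. Leaning elections go through Theorem 1 and a lemma that locates the representative voter. Polarized elections use a further lemma that transfers obedience from one voter's message to another's. The proof above needs none of these three results. It also shows that part 1 holds without Assumption 2, and that part 2 holds without (SC1). The role of (SC1) in the two theorems is confined to public advertising.

### Commitment

The original proof of Proposition 2 first solves a problem over pairs of sets, tracking which constraints bind and which endpoints reach $\pm1$. It then handles random experiments by a purification argument from Titova and Zhang (2025). Lemma 3 applies directly to random campaigns and does not ask whether any constraint binds. The optimal equilibrium and the irrelevance of commitment therefore follow from the same inequality.

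## References

Alonso, R. and O. Câmara (2016). "Persuading Voters." *American Economic Review* 106(11), 3590–3605.

Bergemann, D. and S. Morris (2016). "Bayes Correlated Equilibrium and the Comparison of Information Structures in Games." *Theoretical Economics* 11(2), 487–522.

Grossman, S. J. (1981). "The Informational Role of Warranties and Private Disclosure about Product Quality." *Journal of Law and Economics* 24(3), 461–483.

Kamenica, E. and M. Gentzkow (2011). "Bayesian Persuasion." *American Economic Review* 101(6), 2590–2615.

Lieb, E. H. and M. Loss (2001). *Analysis*, 2nd ed. American Mathematical Society.

Milgrom, P. R. (1981). "Good News and Bad News: Representation Theorems and Applications." *Bell Journal of Economics* 12(2), 380–391.

Milgrom, P. R. and J. Roberts (1986). "Relying on the Information of Interested Parties." *RAND Journal of Economics* 17(1), 18–32.

Neyman, J. and E. S. Pearson (1933). "On the Problem of the Most Efficient Tests of Statistical Hypotheses." *Philosophical Transactions of the Royal Society A* 231, 289–337.

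Titova, M. (2021). "Persuasion with Verifiable Information." Working paper, May 2021.

Titova, M. (2025). "Targeted Advertising in Elections." arXiv:2509.10422.

Titova, M. and K. Zhang (2025). "Persuasion with Verifiable Information." arXiv:2510.08251.

## Appendix

### Proof of Lemma 2

If $[l,r]$ is affordable, there is nothing to prove. Otherwise, let $S_k:=\{x\in[l,r]:c_v(x)\le k\}$ for $k\ge0$. By Assumption 1, these are nested closed intervals, growing from $S_0=A_v$ to $[l,r]$. Their cost rises from $0$ to more than $B_v$. It is continuous in $k$, because $c_v$ takes each positive value at most twice and $\mu_0$ is atomless. So it equals $B_v$ for some $k>0$.

Let $W\subseteq[l,r]$ be affordable. On $[l,r]$ we have $(c_v-k)(\mathbf 1_W-\mathbf 1_{S_k})\ge0$. Integrating gives

$$k\big(\mu_0(W)-\mu_0(S_k)\big)\le\int_Wc_v\,d\mu_0-B_v\le0,$$

so $\mu_0(W)\le\mu_0(S_k)$. In particular, any two admissible values of $k$ give nested closed intervals of equal probability, which coincide by full support. ∎
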